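\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{intheorem}{Theorem}
\renewcommand{\theintheorem}{\Alph{intheorem}}
\newtheorem{incorollary}[intheorem]{Corollary}

\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Jbar}{\overline{\mathcal J}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Acal}{\mathcal A}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\ev}{\mathsf{ev}}
\DeclareMathOperator{\LogCH}{LogCH}
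\DeclareMathOperator{\LogDR}{LogDR}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Hom}{Hom}

\title{Periods in logarithmic Gromov--Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the growth of the logarithmic Gromov--Witten invariants of a toric variety when all contact orders are multiplied by a large integer. We prove that the leading coefficient exists, and that the numbers arising in this way are exactly the real periods of Kontsevich and Zagier. All of them occur already for genus one curves in projective spaces, and also for the logarithmic double ramification cycle.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $a\in\Z^n$ be a vector with sum zero. The double ramification cycle $\DR_g(a)$ is the virtual class of the locus of curves in $\Mbar_{g,n}$ admitting a rational function with divisor $\sum_j a_jp_j$. One of its most useful properties is that it is a polynomial in $a$, a theorem of Pixton \cite{Pix}, using ideas of Zagier, and of Spelier \cite{Spe}.

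This cycle is the pushforward of a class $\LogDR_g(a)$ in the log Chow ring of $\Mbar_{g,n}$, for which a formula is given in \cite{HMPPS}. Holmes and Spelier \cite{HS} construct logarithmic gluing and evaluation maps, and show that the classes $\LogDR_g(a)$ form a partial logarithmic cohomological field theory. Gluing formulas for general targets are proven in \cite{HHS}. Products of log double ramification cycles \cite{HoSc,MR}, together with insertions along evaluation maps, compute the log Gromov--Witten invariants of all toric varieties \cite{RU}.

It is natural to ask how these invariants depend on the contact orders, and in particular whether any form of polynomiality survives. We answer this for the simplest way of varying the contact orders, which is to multiply all of them by an integer $N$.

\subsection{Logarithmic insertions and large contact orders}
Let $X$ be a smooth projective toric variety of dimension $r$, with dense torus $T$. The contact orders of a log map to $X$ from an $n$-marked curve form an $r\times n$ integer matrix $A$, whose rows $a_1,\dots,a_r$ sum to zero. Each marking evaluates to a stratum of $X$. An \emph{insertion} of degree $k$ is a codimension $k$ log Chow class $\alpha$ on the quotient by $T$ of the product of these strata. Given also a class $\gamma\in\LogCH(\Mbar_{g,n})$ we have the invariant
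\[
I_{g,A}(\gamma,\alpha)=\int \gamma\cdot\prod_{i=1}^r\LogDR_g(a_i)\cdot\ev^*\alpha\ \in\Q;
\]
see Section~\ref{sec:invariants} for details. The strata do not change when $A$ is replaced by $NA$, so we can keep $\gamma$ and $\alpha$ fixed and let $N$ grow.

\begin{intheorem}\label{thm:A}
For all $g$, $A$, $\gamma$ and every insertion $\alpha$ of degree $k$, the limit
\[
\lim_{N\to\infty}N^{-2rg-k}\,I_{g,NA}(\gamma,\alpha)
\]
exists, and is a real period in the sense of Kontsevich and Zagier.
\end{intheorem}

\subsection{Every period occurs}
If $I_{g,NA}(\gamma,\alpha)$ is a polynomial or a quasi-polynomial in $N$, then the limit is rational. Our main result says that in general Theorem~\ref{thm:A} is the only restriction. Write $A_r$ for the matrix whose columns are the $r+1$ primitive ray generators of the fan of $\P^r$. Then $NA_r$ describes curves of degree $N$ in $\P^r$ meeting each coordinate hyperplane in a single point.

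\begin{intheorem}\label{thm:B}
Let $p$ be a real period.
\begin{enumerate}
\item There are an integer $r$ and an insertion $\alpha$ of degree $1$ for the target $\P^r$ such that
\[
p=\lim_{N\to\infty}N^{-2r-1}\,I_{1,NA_r}(1,\alpha).
\]
\item There are $g$, $a$, $\gamma$ and an insertion $\alpha$ of degree $1$ for the target $\P^1$ such that
\[
p=\lim_{N\to\infty}N^{-2g-1}\int\gamma\cdot\LogDR_g(Na)\cdot\ev^*\alpha .
\]
\end{enumerate}
\end{intheorem}

So $\sqrt2$, $\pi$, $\log 2$, $\zeta(3)$ and $\Gamma(1/3)^3$ are all leading coefficients of log Gromov--Witten invariants. In particular these invariants are not in general quasi-polynomial, even along a ray of contact orders. Their generating series need not be algebraic either: if $I_N\in\Q$ and $I_N\sim\pi N^d$, then $(1-x)^{d+1}\sum I_Nx^N$ tends to the transcendental number $d!\,\pi$ as $x\to1$.

Part (1) has a version without virtual classes. Let $Y_N$ be the curve parametrising smooth genus $1$ curves with distinct points $p_0,\dots,p_r$ such that the divisors $Np_i$ are linearly equivalent. Let $x_i$ be a section of the common line bundle with divisor $Np_i$. Reading indices modulo $r+1$, for disjoint pairs $\{i,i+1\}$ and $\{j,j+1\}$ we have a unit
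\begin{equation}\label{eq:cross}
c_{ij}=\frac{(x_i/x_{i+1})(p_{j+1})}{(x_i/x_{i+1})(p_j)}
\end{equation}
on $Y_N$. For a complex Laurent polynomial $F$ in the $c_{ij}$, let $n_F(N)$ be the number of zeros of $F$ on $Y_N$, counted with multiplicity.

\begin{incorollary}\label{cor:C}
For every real period $p$ there are positive integers $r$ and $d$, and Laurent polynomials $F$ and $F'$, such that
\[
p=\lim_{N\to\infty}\frac{n_F(N)-n_{F'}(N)}{d\,N^{2r+1}}.
\]
\end{incorollary}

The proof of Theorem~\ref{thm:B} starts from the cusps of $Y_N$. At a cusp where the curve degenerates to a cycle with edge lengths $z_0,\dots,z_r$, the order of $c_{ij}$ is proportional to the product $z_iz_j$. A piecewise linear insertion therefore imposes quadratic inequalities on the $z_i$, and the invariant is a Riemann sum (Proposition~\ref{prop:exact}). In Section~\ref{sec:periods} we show that extra markings allow us to multiply integrands, and that this suffices to encode an arbitrary semi-algebraic set.

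\subsection{Comparison to polynomiality results}
For $r=1$, $\alpha=1$ and $\gamma$ an ordinary Chow class, the invariant is a polynomial in $N$ by \cite{Pix,Spe}. In genus $0$ it equals $N^kI_{0,A}(\gamma,\alpha)$, so the genus in Theorem~\ref{thm:B}(1) is the smallest possible. The dimension in part (1) and the genus in part (2) depend on $p$. Our insertions live on blowups of the whole evaluation space, and we do not determine which periods arise from products of classes pulled back from the individual markings.

\subsection{Comparison to heights and universality}
The proof of Theorem~\ref{thm:A} is a form of Tate's limit argument. The classes $\Theta_N(a)$ appearing there approximate the b-divisor extension of the theta divisor studied in \cite{BKK,BBHJ}. The appearance of the energy of a graph in degenerating heights is explained in \cite{ABBF}, and the weight decomposition of the unit section of a degenerating abelian scheme is studied in \cite{BFIM}. In Section~\ref{sec:periods}, the idea of breaking a polynomial into elementary constraints is that of von Staudt and Mn\"ev \cite{Mnev}, and the Bernstein--Sato equation was applied to periods in \cite{BB}.

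\section{Conventions}

We work over $\C$, and all Chow groups have rational coefficients. We assume $n\ge1$ and $2g-2+n>0$. Piecewise linear (PL) and piecewise polynomial functions are continuous and homogeneous, and have rational coefficients on a rational fan. We write $f_+=\max(f,0)$.

\subsection{Periods}
A \emph{real period} \cite{KZ} is the value of an absolutely convergent integral of a rational function over a semi-algebraic subset of $\R^d$, both defined over $\Q$. Real periods form a $\Q$-algebra. By a theorem of Viu-Sos \cite{VS}, every real period is, up to sign, the volume of a compact semi-algebraic set defined over $\Q$. Sorting points by the signs of the defining polynomials, we see that the real periods are spanned by the volumes of the bounded sets of the form
\begin{equation}\label{eq:basic}
D=\{x\in\R^d: P_1(x)>0,\dots,P_s(x)>0\},\qquad P_i\in\Q[x].
\end{equation}

\subsection{Tropical curves}
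The ring $\LogCH(\Mbar_{g,n})$ is the colimit of the Chow rings of the smooth log blowups of $\Mbar_{g,n}$. A piecewise polynomial $f$ on the moduli space of tropical curves defines a class $\Phi(f)$ in it. Our sign convention is that non-negative PL functions give effective divisors.

Let $\Gamma$ be a tropical curve with edge lengths $\ell_e$, and orient its edges. Let $a\in\Z^n$ have sum zero. An \emph{$a$-flow} is a vector $w\in\R^{E(\Gamma)}$ whose net outflow at each vertex is the sum of the $a_j$ over the legs at that vertex. The \emph{energy} is
\[
q_a(\ell)=\min\Big\{\tfrac12\sum_e\ell_ew_e^2: w\text{ an $a$-flow}\Big\}.
\]
For positive lengths the minimiser $w^a$ is unique, and there is a function $F_a$ on the vertices, unique up to a constant, which drops by $\ell_ew^a_e$ along each edge $e$. For a second vector $b$ and any $b$-flow $w$ we have
\begin{equation}\label{eq:pairing}
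\langle a,b\rangle\coloneqq\sum_jb_jF_a(p_j)=\sum_e\ell_ew^a_ew_e=q_{a+b}-q_a-q_b,
\end{equation}
where $F_a(p_j)$ is the value at the vertex carrying leg $j$.

\subsection{Log Gromov--Witten invariants}\label{sec:invariants}
Let $A$ be a matrix of contact orders. Write $\Sigma_A$ for the locus of tropical curves on which all the flows $w^{a_i}$ are integral. It is a finite union of rational cones, so it determines an open substack $U_A$ of a suitable smooth log blowup of $\Mbar_{g,n}$. On $U_A$ the Abel--Jacobi sections of the $a_i$ extend to the multidegree zero Jacobian. The locus where they all vanish is proper, and
\[
\LogDR_g(A)\coloneqq\prod_i\LogDR_g(a_i)
\]
is the pushforward of the refined intersection class on this locus \cite{HoSc,MR}. In particular $\LogDR_g(A)\cdot\Phi(f)$ depends only on the restriction of $f$ to $\Sigma_A$.

Let $M_A$ be the lattice of $r\times n$ integer matrices $B$ whose rows $b_i$ sum to zero, and whose $j$th column $m_j$ is orthogonal to the $j$th column of $A$ for every $j$. If $f$ is a map from a smooth curve with contact orders $A$, then $\prod_j\chi^{m_j}(f(p_j))$ is a non-zero number, invariant under $T$. Thus $M_A$ is the character lattice of the evaluation space modulo $T$. The tropicalisation of this unit is
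\[
\ev_A(B)=\sum_{i=1}^r\langle a_i,b_i\rangle .
\]
We view $\ev_A$ as a map from tropical curves to $\Hom(M_A,\R)$. It is linear on the cones of $\Sigma_A$. We have $M_{NA}=M_A$ and $\ev_{NA}=N\ev_A$.

\begin{definition}
An \emph{insertion} of degree $k$ is a piecewise polynomial $\alpha$ of degree $k$ on $\Hom(M_A,\R)$. For $\gamma\in\LogCH(\Mbar_{g,n})$ we set
\[
I_{g,A}(\gamma,\alpha)=\int\gamma\cdot\LogDR_g(A)\cdot\Phi(f),
\]
where $f$ is any piecewise polynomial equal to $\alpha\circ\ev_A$ on $\Sigma_A$.
\end{definition}

By \cite[\S0.3]{RU} these are the log Gromov--Witten invariants of $X$ with its toric boundary. Namely, inserting a log Chow class of the evaluation space on the moduli space of stable log maps gives $I_{g,A}(\gamma,\alpha)$, where $\alpha$ is obtained by pushing that class forward along the quotient by $T$. Our proofs use only the definition above.

\section{Large contact orders}

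In this section we prove Theorem~\ref{thm:A}. Constants denoted $C$ are independent of $N$.

\subsection{Theta classes}
Define $q_a^N$ in the same way as $q_a$, but with the minimum taken over the $a$-flows with values in $\frac1N\Z$. Put
\[
\Theta_N(a)=\tfrac12\sum_ja_j^2\psi_j-\Phi(q^N_a).
\]

\begin{lemma}\label{lem:q}
On each cone the functions $q^N_a$ are PL, concave and uniformly Lipschitz, and they converge pointwise to $q_a$. On $\Sigma_{Na}$ we have $q^N_{a+b}-q^N_a-q^N_b=\langle a,b\rangle$ for all $b$.
\end{lemma}
\begin{proof}
Removing a directed cycle from a flow does not increase any $w_e^2$. So in the minimum we may assume $|w_e|\le\sum_j|a_j|$, which gives the first three properties. Convergence holds because the flows with values in $\frac1N\Z$ become dense. On $\Sigma_{Na}$ the flow $w^a$ has values in $\frac1N\Z$. Hence $q^N_a=q_a$, and adding $w^a$ is a bijection from the flows defining $q^N_b$ to those defining $q^N_{a+b}$. By \eqref{eq:pairing} it raises the energy by $q_a+\langle a,b\rangle$.
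\end{proof}

Choose a basis of $M_A\otimes\Q$ lying in $M_A$. Define a PL map $\ev^N$ to $\Hom(M_A,\R)$ by setting, for $B$ in this basis,
\[
\ev^N(B)=\sum_i\big(q^N_{a_i+b_i}-q^N_{a_i}-q^N_{b_i}\big).
\]
By Lemma~\ref{lem:q} we have
\begin{equation}\label{eq:IN}
I_{g,NA}(\gamma,\alpha)=N^k\int\gamma\cdot\LogDR_g(NA)\cdot\Phi(\alpha\circ\ev^N).
\end{equation}
Since the columns of $B$ are orthogonal to those of $A$, we also have
\begin{equation}\label{eq:evtheta}
\Phi(\ev^N(B))=\sum_i\big(\Theta_N(a_i)+\Theta_N(b_i)-\Theta_N(a_i+b_i)\big).
\end{equation}

Let $\Jbar\to\Mbar_{g,n}$ be the compactified Jacobian for a small non-degenerate stability condition \cite{KP,HMPPS}. It is a smooth proper stack containing the multidegree zero Jacobian as an open substack, and it carries a quasi-stable curve $\pi$ with a line bundle $\Lcal$. The Abel--Jacobi section of $a$ extends to a log map $s_a$ from a log blowup of $\Mbar_{g,n}$ to $\Jbar$. Up to a line bundle from the base, $s_a^*\Lcal$ is the twist of $\Ocal(\sum a_jp_j)$ by a PL function on the curve. Finally $\LogDR_g(a)=s_a^*[e]$, where $e$ is the zero section.

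\begin{lemma}\label{lem:theta}
There is a class $\theta\in\LogCH^1(\Jbar)$ such that $s_{Na}^*\theta=N^2\Theta_N(a)$ for all $a$ and $N$, and such that $[e]=\theta^g/g!$ over the locus of smooth curves.
\end{lemma}
\begin{proof}
For a degree zero line bundle $\Lcal$ on a log curve, let $\mu(\Lcal)$ be the minimum of $\frac12\sum\ell_ew_e^2$ over the integer flows whose net outflow is the multidegree of $\Lcal$. Put
\[
\theta(\Lcal)=-\tfrac12\pi_*\big(c_1(\Lcal)^2\big)-\Phi(\mu(\Lcal)).
\]
Twist $\Lcal$ by a PL function $\beta$ with slopes $s_e$. This replaces each flow $w$ by $w+s$, and so adds $\sum\ell_e(w_es_e+\frac12s_e^2)$ to $\mu$; this sum does not depend on $w$. For any line bundle $\Lcal'$ of degree zero, with flow $w'$, we have
\[
\pi_*\big(c_1(\Ocal(\beta))c_1(\Lcal')\big)=\Phi\Big(\sum_v\beta(v)\deg_v\Lcal'\Big)=-\Phi\Big(\sum_e\ell_ew'_es_e\Big).
\]
So the changes in the two terms of $\theta(\Lcal)$ cancel. We take $\theta$ to be the class of the universal bundle. Then $s_{Na}^*\theta=\theta(\Ocal(N\sum a_jp_j))=N^2\Theta_N(a)$. Over smooth curves $\theta$ is the symmetric theta class trivialised along $e$, and the formula $[e]=\theta^g/g!$ follows from \cite{DM}, see also \cite{Hain}.
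\end{proof}

\subsection{Replacing the DR cycle by a power of theta}

\begin{proposition}\label{prop:replace}
For an insertion $\alpha$ of degree $k$ we have
\[
\frac{I_{g,NA}(\gamma,\alpha)}{N^{2rg+k}}=\int\gamma\cdot\prod_{i=1}^r\frac{\Theta_N(a_i)^g}{g!}\cdot\Phi(\alpha\circ\ev^N)+O(N^{-2}).
\]
\end{proposition}
\begin{proof}
For $g=0$ this is \eqref{eq:IN}, so let $g\ge1$. By linearity we may assume that $\alpha=\varphi_1\cdots\varphi_k$ is a product of PL functions. Pull $\gamma$ back to a smooth projective alteration, apply the moving lemma, and resolve singularities. This reduces us to integrating over a smooth projective variety $S$ of dimension $d=rg+k$, with a map to $\Mbar_{g,n}$ sending the generic point to a smooth curve. Let $D\subset S$ be the pullback of the boundary, and let $H_0$ be ample on $S$.

Choose a smooth projective variety $Z\to S$ which equals the Jacobian over $S\setminus D$, in which the preimage of $D$ has smooth components $Z_j$, and which maps to the coarse space of a log blowup of $\Jbar$ carrying $\theta$. Let $H$ be ample on $Z$. For each $N$ we compute on a smooth projective modification $S_N\to S$ on which all the sections and classes below are defined.

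Call a sequence of divisor classes $L_N$ on the $S_N$ \emph{bounded nef} if each $L_N$ is nef and $L_N\cdot H_0^{d-1}\le C$. Call a sequence \emph{bounded} if it is a difference of two bounded nef sequences. For $L_N$ bounded nef, the class $CH_0-L_N$ is pseudo-effective for some $C$, by Siu's inequality \cite[Theorem 2.2.15]{Laz}. So the intersection number of $D$ with $d-1$ bounded nef sequences is bounded.

For any $u$ the sequence $N^{-2}s_{Nu}^*H$ is bounded nef. Indeed, $s_{Nu}^*H\cdot H_0^{d-1}$ is a Weil height of the $N$th multiple of a point on an abelian variety over $\C(S)$, and so is $O(N^2)$ \cite[Chapter 5]{Lang}. Since $\theta$ is a difference of ample classes on $Z$, Lemma~\ref{lem:theta} shows that $\Theta_N(u)$ is bounded. By \eqref{eq:evtheta}, so is $\Phi(\ev^N(B))$.

Next, suppose that $f_N$ are PL functions with $|f_N|\le C\sum\ell_e$, and that $\Phi(f_N)=L_N-L'_N$ with $L_N$ and $L_N'$ bounded nef. The effective divisors $\Phi((f_N)_+)$ and $\Phi((-f_N)_+)$ have disjoint supports, and
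\[
L'_N+\Phi((f_N)_+)=L_N+\Phi((-f_N)_+).
\]
No curve lies in both supports, so this class is nef. Its degree is bounded because $\Phi((f_N)_+)\le CD$. Hence $\Phi((f_N)_+)$ is bounded. Every PL function on a vector space is built from linear functions by linear combinations and the operation $f\mapsto f_+$. We conclude that each $\Phi(\varphi_j\circ\ev^N)$ is bounded.

By Lemma~\ref{lem:theta} and \cite[Corollaire 8.2.8]{Del}, the cohomology class $[e]-\theta^g/g!$ on $Z$ is a sum of pushforwards of real classes $z_j$ of type $(g-1,g-1)$ on the $Z_j$. In \eqref{eq:IN} we replace the factors $s_{Na_i}^*[e]$ by $s_{Na_i}^*\theta^g/g!$ one at a time. After dividing by $N^{2rg+k}$, the error is a fixed finite sum of terms
\[
\pm N^{-2rg}\int_{s_{Na_i}^*Z_j}s_{Na_i}^*z_j\cdot\prod_{i'\ne i}s_{Na_{i'}}^*y_{i'}\cdot L_{1,N}\cdots L_{k,N},
\]
with $y_{i'}\in\{[e],\theta^g/g!\}$ and all $L_{m,N}$ bounded nef. Let $\omega$ be a K\"ahler form in the class $H$. For a smooth real $(m,m)$-form $y$ on $Z$ or $Z_j$, the forms $C\omega^m\pm y$ are strongly positive for large $C$. Also nef classes are limits of K\"ahler classes, and $0\le s_{Na_i}^*Z_j\le D$. So each term has absolute value at most
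\[
CN^{-2}\;D\cdot\big(N^{-2}s_{Na_i}^*H\big)^{g-1}\cdot\prod_{i'\ne i}\big(N^{-2}s_{Na_{i'}}^*H\big)^{g}\cdot L_{1,N}\cdots L_{k,N},
\]
which is $O(N^{-2})$.
\end{proof}

\subsection{Pushing forward piecewise polynomials}
Let $\widetilde{\mathcal M}$ be a smooth log blowup of $\Mbar_{g,n}$. The pushforward to $\widetilde{\mathcal M}$ of the class of a piecewise polynomial is the class of a strict piecewise polynomial, computed on each cone by Brion's localisation formula \cite{Bri,PRSS}. We need one case. Identify a cone of $\widetilde{\mathcal M}$ with $\R_{\ge0}^E$, let $f$ be a concave PL function on it, and put
\[
K_f=\{y\in\R^E: y\cdot\ell\ge f(\ell)\text{ for all }\ell\in\R_{\ge0}^E\}.
\]
The pushforward of the series $e^{-f}$ is the Taylor series of
\begin{equation}\label{eq:brion}
\lambda\longmapsto\prod_{e\in E}\lambda_e\int_{K_f}e^{-\lambda\cdot y}\,dy .
\end{equation}
Indeed, the localisation formula is the expansion of this integral as a sum over the vertices of $K_f$.

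\begin{lemma}\label{lem:brion}
Let $f_N$ be concave PL functions on $\R_{\ge0}^E$ which are uniformly Lipschitz and converge pointwise to a function $f$ that is semi-algebraic over $\Q$. Then each Taylor coefficient of \eqref{eq:brion} for $f_N$ converges to a real period.
\end{lemma}
\begin{proof}
Let $R\in\Q$ exceed the Lipschitz constants. Then $K_{f_N}\subset[-R,\infty)^E$, and membership of $K_{f_N}$ does not depend on $y_e$ once $y_e\ge R$. For $E'\subset E$ let $K_{N,E'}$ be the intersection of $[-R,R]^{E'}$ with the set $K$ of the restriction of $f_N$ to $\R_{\ge0}^{E'}$. Then \eqref{eq:brion} equals
\[
\sum_{E'\subset E}\ \prod_{e\in E'}\lambda_e\prod_{e\notin E'}e^{-R\lambda_e}\int_{K_{N,E'}}e^{-\sum_{e\in E'}\lambda_ey_e}\,dy .
\]
So each Taylor coefficient is a fixed rational combination of integrals of monomials over the $K_{N,E'}$. The $f_N$ converge uniformly on compact sets, so the indicator function of $K_{N,E'}$ converges almost everywhere to that of the corresponding convex set for $f$. This set is compact and semi-algebraic over $\Q$.
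\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $\widetilde{\mathcal M}$ carrying $\gamma$. Call a sequence of PL functions \emph{good} if it satisfies the hypotheses of Lemma~\ref{lem:brion} on every cone of $\widetilde{\mathcal M}$. The sequences $q^N_u$ are good, and sums, minima and positive rational multiples of good sequences are good. Since $(f-f')_+=f-\min(f,f')$, the sequence $\varphi\circ\ev^N$ is a difference of good sequences for every PL function $\varphi$.

By polarisation, the integral in Proposition~\ref{prop:replace} is therefore a fixed rational combination of integrals $\int\gamma'\cdot\Phi(f_N^m)$, with $f_N$ good and $\gamma'$ the product of $\gamma$ with a monomial in the $\psi_j$. By the projection formula, such an integral is a fixed rational combination of the coefficients of the pushforward of $f_N^m$ to $\widetilde{\mathcal M}$. We conclude by Lemma~\ref{lem:brion}.
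\end{proof}

\section{Genus one curves in projective space}\label{sec:genusone}

In this section $g=1$ and $A=A_r$, with $n=r+1\ge5$. We index the markings by $\Z/n\Z$, so that the rows of $A$ are $e_i-e_0$ for $1\le i\le r$. We say that $i$ and $j$ are \emph{apart} if $j\notin\{i-1,i,i+1\}$. For such a pair, the unit $c_{ij}$ of \eqref{eq:cross} corresponds to an element of $M_A$, on which $\ev_A$ takes the value
\[
u_{ij}=\langle e_i-e_{i+1},\,e_{j+1}-e_j\rangle=u_{ji}.
\]
We write $u=(u_{ij})$. Every PL function $h$ in these variables defines an insertion of degree $1$, which we also denote by $h$.

\subsection{Necklaces}
A \emph{necklace} is a cycle with one leg at each vertex. In the \emph{standard necklace} the legs appear in the order $0,1,\dots,r$. Write $z_i$ for the length of the edge between legs $i$ and $i+1$, and $L=\sum z_i$. The function $F_{e_i-e_{i+1}}$ has slope $z_i/L$ along the long arc from leg $i+1$ to leg $i$. So on the standard necklace
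\begin{equation}\label{eq:uij}
u_{ij}=z_iz_j/L .
\end{equation}

\begin{lemma}\label{lem:necklace}
A stable tropical curve of genus $1$, with positive edge lengths, on which all $u_{ij}$ are positive is a standard necklace.
\end{lemma}
\begin{proof}
For distinct $i,j,k,l$ in the standard cyclic order, $\langle e_i-e_j,e_l-e_k\rangle$ is a sum of entries of $u$. Hence
\begin{equation}\label{eq:positive}
\langle e_i-e_j,\,e_l-e_k\rangle>0 .
\end{equation}
As $n\ge5$, one of the two arcs between any two indices contains two further indices. So no two legs share a vertex, since their difference would pair to zero with everything. By stability the curve is then a necklace, for some cyclic order.

Put $d_{ij}=\langle e_i-e_j,e_i-e_j\rangle$. The left side of \eqref{eq:positive} is $\frac12(d_{ik}+d_{jl}-d_{il}-d_{jk})$. So among the three ways to split four indices into two pairs, the one that crosses in the standard order has strictly the largest sum of distances. By \eqref{eq:uij} the same holds for the actual cyclic order of the necklace. The two orders therefore have the same crossing pairs. Two indices are neighbours exactly when their pair crosses no other pair, so the orders agree up to reflection.
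\end{proof}

\subsection{An exact formula}
Let $\Delta_n=\{z\in\R_{>0}^{\Z/n\Z}:\sum z_i=1\}$, with the measure $dz=dz_1\cdots dz_{n-1}$.

\begin{proposition}\label{prop:exact}
Let $h$ be a PL function which vanishes unless all its arguments are positive. Then
\[
I_{1,NA_r}(1,h)=N^{r-1}\sum_{\substack{k_0+\dots+k_r=N\\ k_i\in\Z_{>0}}}h\big((k_ik_j)\big).
\]
In particular $N^{-2r-1}I_{1,NA_r}(1,h)$ converges to $\int_{\Delta_n}h((z_iz_j))\,dz$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:necklace} the function $h(Nu)$ vanishes outside the interior of the cone of standard necklaces, which is a maximal cone. Such a necklace lies in $\Sigma_{NA}$ exactly when all $k_i=Nz_i/L$ are integers. So $\Sigma_{NA}$ meets this open cone in finitely many rays, indexed by the tuples $k$ in the sum. On $U_{NA}$ the divisor of $h(Nu)$ is supported on the boundary divisors of these rays.

Near the corresponding point of $\Mbar_{1,n}$ we use the coordinates $t_0,\dots,t_r$ of the Tate curve. They are smoothing parameters of the nodes, the curve is $\C^*/q^{\Z}$ with $q=t_0\cdots t_r$, and $p_i=t_0\cdots t_{i-1}$. On the toric chart of the ray $k$, the Abel--Jacobi section of $N(e_i-e_0)$ is given by the unit $p_i^Nq^{-(k_0+\dots+k_{i-1})}$. These $r$ units are independent characters of the boundary divisor of the chart, which is a torus of dimension $r$. So near this divisor their common fibre over $1$ is a reduced curve with no component in the boundary, and $\LogDR_1(NA)$ is its fundamental class there. This curve has degree $N^r$ over the $q$-disc, since for given $q$ we choose one $N$th root for each of $p_1,\dots,p_r$.

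The PL function $L$ corresponds to the divisor of $q$. By \eqref{eq:uij}, on the ray $k$ we have $h(Nu)=N^{-1}h((k_ik_j))\,L$. So the ray contributes $N^{r-1}h((k_ik_j))$. The last claim is the convergence of Riemann sums.
\end{proof}

\section{Periods as integrals of piecewise linear functions}\label{sec:periods}

We now show that the integrals in Proposition~\ref{prop:exact} give every real period. Throughout, $n\ge5$.

\begin{definition}
An \emph{admissible form} is a rational linear combination of the products $z_iz_j$ with $i$ and $j$ apart. We write $\Hcal_n$ for the $\Q$-vector space of compactly supported functions on $\Delta_n$ of the form $h((z_iz_j))$, with $h$ PL. We put
\[
\Acal_n=\Big\{\int_{\Delta_n}f\,dz: f\in\Hcal_n\Big\},\qquad\Acal=\bigcup_n\Acal_n .
\]
\end{definition}

We will use the following \emph{truncation}. For rational $C>0$ and $0<\eta<1$ let $\beta(u)=C(\min u_{ij}-\eta\max u_{ij})_+$. This vanishes unless all $u_{ij}$ are positive. It also defines an element of $\Hcal_n$, since the ratios $z_i/z_{i+1}=u_{i,i+3}/u_{i+1,i+3}$ are bounded on its support. For any PL function $h$, the function $\max(-\beta,\min(h,\beta))$ has both of these properties. It vanishes wherever $h$ does, and for suitable $C$ and $\eta$ it agrees with $h$ on any given compact subset of $\Delta_n$. In particular every element of $\Hcal_n$ comes from a function $h$ as in Proposition~\ref{prop:exact}.

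\subsection{Multiplying by adding markings}

\begin{lemma}\label{lem:product}
Let $f_0,\dots,f_k\in\Hcal_n$ and $i_1,\dots,i_k\in\Z/n\Z$. Then
\[
\int_{\Delta_n}\frac{f_0\cdots f_k}{z_{i_1}\cdots z_{i_k}}\,dz\ \in\Acal_{n+k}.
\]
\end{lemma}
\begin{proof}
The space $\Hcal_n$ is spanned by its non-negative elements, so by polarisation we may assume that all $f_j$ equal one function $f\ge0$. View $z$ as a division of a circle into $n$ arcs. For $1\le j\le k$ put a new point on the arc with index $i_j+2$, at distance $t_j$ from its start. Requiring points on the same arc to appear in order of increasing $j$ identifies the set of pairs $(z,t)$ with $\Delta_{n+k}$, preserving the measure. For rational $\epsilon>0$ consider
\[
f'(z,t)=\Big(\epsilon f(z)-\sum_{j=1}^k\Big|z_{i_j}\Big(t_j-\frac{j}{k+1}z_{i_j+2}\Big)\Big|\Big)_+ .
\]
Pieces of two arcs that are apart are themselves apart. So $f'$ is a PL function of admissible forms on $\Delta_{n+k}$. Since $f$ has compact support, for small $\epsilon$ the support of $f'$ in $\Delta_n\times\R^k$ is a compact subset of $\Delta_{n+k}$. Thus $f'\in\Hcal_{n+k}$, and
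\[
\int_{\R^k}f'\,dt=\frac{2^k\epsilon^{k+1}}{(k+1)!}\cdot\frac{f^{k+1}}{z_{i_1}\cdots z_{i_k}}.\qedhere
\]
\end{proof}

Taking $f_j$ to be a truncation of $z_iz_{i+2}$ and $i_j=i+2$ multiplies the integrand by $z_i$. Since $\sum z_i=1$, this shows that $\Acal_n\subset\Acal_{n+1}$. Hence $\Acal$ is a $\Q$-vector space.

\subsection{Removing the vanishing on the boundary}
The integrands produced so far are continuous. The next lemma lets us pass to indicator functions.

\begin{lemma}\label{lem:bernstein}
Let $\Omega\subset\R^d$ be bounded and open, and let $P\in\Q[x]$ be positive on $\Omega$ and zero on its boundary. For every $W\in\Q[x]$ and $m\ge0$ there is a $W'\in\Q[x]$ with $\int_\Omega W=\int_\Omega P^mW'$.
\end{lemma}
\begin{proof}
Let $b(s)$ be the Bernstein--Sato polynomial of $P$. There is a differential operator $\mathcal D(s)$ with coefficients in $\Q[s,x]$ such that $b(s)P^s=\mathcal D(s)P^{s+1}$, and the roots of $b$ are negative rational numbers \cite{Kas}. For $\operatorname{Re}s$ large, the extension by zero of $P^{s+1}|_\Omega$ is as many times differentiable as we wish. Integrating by parts gives
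\[
b(s)\int_\Omega P^sW=\int_\Omega P^{s+1}\,\mathcal D(s)^*W .
\]
Both sides are holomorphic for $\operatorname{Re}s>0$ and continuous for real $s\ge0$. So the identity holds at $s=0,1,\dots,m-1$, where $b(s)\neq0$, and we apply it at these values in turn.
\end{proof}

\begin{lemma}\label{lem:region}
Let $Q_0,\dots,Q_k$ be admissible forms, and suppose that the set $\Omega=\{z\in\Delta_n:Q_0>0,\dots,Q_k>0\}$ is relatively compact in $\Delta_n$. Then $\int_\Omega W\,dz\in\Acal$ for all $W\in\Q[z]$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:product} to truncations of the $(Q_j)_+$ which agree with them on $\Omega$, with denominator $z_0^k$. Adding further factors as above, we may multiply the integrand by any monomial, in particular by any multiple of $z_0^k$. So $\int_\Omega Q_0\cdots Q_kW'\,dz\in\Acal$ for all $W'\in\Q[z]$. Now use Lemma~\ref{lem:bernstein} with $P=Q_0\cdots Q_k$.
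\end{proof}

\subsection{Encoding a semi-algebraic set}
A polynomial on a product $\R^{d_1}\times\R^{d_2}$ is \emph{bi-affine} if it has rational coefficients and is affine in each factor.

\begin{lemma}\label{lem:biaffine}
Let $\Omega_0\subset\R^{d_1}\times\R^{d_2}$ be a bounded set defined by finitely many strict bi-affine inequalities. Then $\int_{\Omega_0}W\in\Acal$ for every polynomial $W$ with rational coefficients.
\end{lemma}
\begin{proof}
After a rational affine change of coordinates in each factor, $\Omega_0$ is relatively compact in a product of two open simplices. In their barycentric coordinates $x$ and $y$ the inequalities are given by bilinear forms, and we may take $W$ to be bihomogeneous.

Divide the arcs of a circle into five consecutive blocks, indexed by $\Z/5\Z$. Block $0$ consists of $d_1+1$ arcs with lengths $x$, block $2$ consists of $d_2+1$ arcs with lengths $y$, and the other blocks are single arcs. Let $Z_i$ be the total length of block $i$. Every bilinear form in $x$ and $y$ is admissible, and so are the five forms $Z_{i+3}(2Z_i-Z_{i+1})$. Let $\Omega$ be the set where these five forms and the forms defining $\Omega_0$ are positive. It consists of the points for which $(x/Z_0,y/Z_2)\in\Omega_0$ and $(Z_i)$ lies in a non-empty open rational polytope $\Pi$, which is relatively compact in $\Delta_5$. So Lemma~\ref{lem:region} applies. Finally $\int_\Omega W(x,y)\,dz$ is $\int_{\Omega_0}W$ times the integral of a monomial in $Z_0$ and $Z_2$ over $\Pi$, and the latter is a positive rational number.
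\end{proof}

\begin{proposition}\label{prop:all}
Every real period lies in $\Acal$.
\end{proposition}
\begin{proof}
It suffices to treat the volume of a bounded set $D$ as in \eqref{eq:basic}. Choose $R\in\Q$ with $D\subset(-R,R)^d$, and put $P=P_1\cdots P_s$.

We compute the $P_i$ from $x$ in a sequence of elementary steps. That is, we introduce variables $w_1,\dots,w_m$, divide all variables into two groups, and choose bi-affine polynomials $\pi_j(x,w_1,\dots,w_{j-1})$ such that the equations $w_j=\pi_j$ imply $w_{j(i)}=P_i(x)$ for certain indices $j(i)$. This is possible because linear combinations are bi-affine, and to multiply two variables of the same group we can first copy one of them to the other group. Put $v_j=w_j-\pi_j$. The map $(x,w)\mapsto(x,v)$ is a polynomial automorphism with Jacobian $1$. So the set
\[
\Omega_0=\{|x_l|<R,\quad 0<v_j<1,\quad w_{j(i)}>0\quad\text{for all }l,j,i\}
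\]
is bounded, and it is defined by bi-affine inequalities in $(x,w)$.

Given $W\in\Q[x]$, consider the function
\[
G(x,v)=W(x)\prod_{j=1}^m(1-v_j)\prod_{i=1}^s\big(w_{j(i)}\big)_+^{m+1}.
\]
It is $m$ times continuously differentiable. Its derivative $\partial_{v_1}\cdots\partial_{v_m}G$ equals a polynomial $W''$ where all $w_{j(i)}$ are positive, and vanishes elsewhere. Integrating first over $v\in[0,1]^m$ gives
\[
\int_{\Omega_0}W''=(-1)^m\int_{(-R,R)^d}G(x,0)\,dx=(-1)^m\int_DP^{m+1}W .
\]
The left side lies in $\Acal$ by Lemma~\ref{lem:biaffine}. By Lemma~\ref{lem:bernstein} we can choose $W$ so that $\int_DP^{m+1}W$ is the volume of $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
By Proposition~\ref{prop:all} and truncation we can write $p=\int_{\Delta_n}h((z_iz_j))\,dz$, with $h$ vanishing unless all its arguments are positive. Apply Proposition~\ref{prop:exact} with $r=n-1$.
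\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Take $h$ as in the previous proof. Every PL function is a difference of convex ones. So for some positive integer $d$ we have $dh=\varphi_S-\varphi_{S'}$, where $S$ and $S'$ are finite sets of integer vectors and $\varphi_S(u)=\max_{m\in S}(-m\cdot u)$. Let $F$ and $F'$ have exponent sets $S$ and $S'$ and very general coefficients. Then no leading terms cancel at any of the countably many cusps of the curves $Y_N$. A principal divisor has degree zero, so $n_F(N)$ is the sum of $\varphi_S((\operatorname{ord}c_{ij}))$ over the cusps of $Y_N$, and similarly for $F'$. Hence
\[
n_F(N)-n_{F'}(N)=d\sum_{\text{cusps}}h((\operatorname{ord}c_{ij})).
\]
At a cusp we have $\operatorname{ord}c_{ij}=Nu_{ij}$. So the sum on the right is the one computed in the proof of Proposition~\ref{prop:exact}, and it equals $I_{1,NA_r}(1,h)$.
\end{proof}

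\section{The log double ramification cycle}

It remains to prove Theorem~\ref{thm:B}(2). We trade the dimension of the target for the genus of the curve: each coordinate on the simplex will be the flow around a separate cycle.

We use the following standard description of toric intersection numbers \cite{FS,AR}. Let $\Gamma$ be a trivalent stable graph with rational vertices and no automorphisms. It corresponds to a point of $\Mbar_{g,n}$, with cone $\sigma=\R_{\ge0}^E$. Let $\rho,f_1,\dots,f_{|E|-1}$ be PL functions on $\sigma$, with $\rho$ vanishing on the boundary. Then any product containing $\rho$ extends by zero to all tropical curves, and $\Phi(\rho)$ is a combination of complete toric divisors lying over the point. The degree of $\Phi(\rho f_1\cdots f_{|E|-1})$ is the sum of the values of $\rho$ on the weighted rays of the tropical intersection of the corner loci of the $f_i$.

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
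By Proposition~\ref{prop:all} we have $p=\int_{\Delta_{g+1}}f\,dz$ for some $g$ and some $f\in\Hcal_{g+1}$. Write $f=h((z_iz_j))$. We first assume $h\ge0$.

\emph{The graph.} We define a graph $\Gamma$ of genus $g$, together with weights $a$ on its legs. At the same time we define a linear subspace $V\subset\R^E$, by giving the edge lengths as linear functions of coordinates $z_0,\dots,z_g,\tau$. Put $L=\sum z_j$. For $1\le i\le g$ take a cycle $C_i$ whose vertices carry, in order, a leg of weight $1$, a leg of weight $-1$, then $g+2$ legs of weight $0$, and a half-edge. Its edges have lengths, in the same order,
\[
z_i,\quad L,\quad z_0,\dots,z_g,\quad L,\quad L-z_i .
\]
So $C_i$ has total length $4L$. Attach the cycles by their half-edges to a trivalent tree. We require the tree to contain a path from a leg of weight $1$ to a leg of weight $-1$, on which three consecutive vertices carry legs of weight $0$. The two edges between these vertices have lengths $L+\tau$ and $L$. All other edges have length $L$, and all other legs have weight $0$.

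\emph{The classes.} On $V$, the function $F_a$ has slope $z_i/4L$ along the long arc of $C_i$. So consecutive legs of weight $0$ on $C_i$ give elements $B_{ij}\in M_a$ with $\ev_a(B_{ij})=z_iz_j/4L$, for $1\le i\le g$ and $0\le j\le g$. The three legs on the path, with coefficients $1,-2,1$, give an element $B_\tau$ with $\ev_a(B_\tau)=\tau$. We include these elements in the basis defining $\ev^N$, and view them as linear functions on $\Hom(M_a,\R)$. Ordering each pair of indices that are apart so that $i\neq0$, we put
\[
\alpha=\big(h((4B_{ij}))-B_\tau\big)_+ .
\]
Let $l_1,\dots,l_{|E|-g-2}$ be independent rational linear equations for $V$. Regard $\tau$ as the difference of two edge lengths, and put
\[
\rho=\min\big(\tau_+,\ C\min_e\ell_e\big),\qquad\gamma=\Phi\Big(\rho\prod_m(l_m)_+\Big).
\]
As $f$ has compact support, we can choose the integer $C$ so large that $\rho(z,f(z))=f(z)$ for all $z\in\Delta_{g+1}$.

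\emph{The limit.} We compute the integral in Proposition~\ref{prop:replace}. The class $\gamma$ lies over a point of $\Mbar_{g,n}$, so it is killed by the $\psi_j$ and by the linear functions on $\sigma$. The factors $(l_m)_+$ cut out $V$ with a fixed positive weight. On $V$, and up to a linear function, $-q^N_a$ is the sum of the convex functions
\[
\kappa_i=\max_{w\in\frac1N\Z}\big(wz_i-2w^2L\big),\qquad1\le i\le g,
\]
where $w$ is the flow along the long arc of $C_i$. The corners of $\kappa_i$ lie along the hyperplanes $z_i/L\in\frac4N(\Z+\frac12)$, and at each of them the slope in $z_i$ jumps by $1/N$. These hyperplanes are disjoint in the interior of $\sigma$, so $\Theta_N(a)^g/g!$ may be replaced by $\Phi(\kappa_1\cdots\kappa_g)$. This product cuts out the two-dimensional cones on which $z/L$ lies in a grid $G_N\subset\Delta_{g+1}$ of mesh $4/N$.

Flows on the tree are determined by their sources. So $\ev^N(B_\tau)=\tau$, and the $\ev^N(B_{ij})$ do not depend on $\tau$. Thus on $V\cap\{L=1\}$ we have $\alpha\circ\ev^N=(f_N(z)-\tau)_+$, where $f_N\to f$ uniformly by Lemma~\ref{lem:q}. On each of our two-dimensional cones this function has a single corner, at $\tau=f_N(z)$, where the slope jumps by $1$. The integral therefore equals
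\[
c\,N^{-g}\sum_{z\in G_N}\rho\big(z,f_N(z)\big),
\]
where $c\in\Q_{>0}$ depends only on the $l_m$ and on the coordinates on $V$. This converges to $4^{-g}c\int f\,dz$. Multiplying $\alpha$ by $4^g/c$ gives the result when $h\ge0$.

In general we apply this construction to $h_+$ and $(-h)_+$, with the same $a$ and $\gamma$, and subtract the two insertions.
\end{proof}

\begin{thebibliography}{HMPPS}

\bibitem[AR]{AR} L.~Allermann and J.~Rau, \emph{First steps in tropical intersection theory}, Math. Z. 264 (2010).

\bibitem[ABBF]{ABBF} O.~Amini, S.~Bloch, J.~I. Burgos Gil and J.~Fres\'an, \emph{Feynman amplitudes and limits of heights}, arXiv:1512.04862.

\bibitem[BFIM]{BFIM} Y.~Bae, J.~Feusi, A.~Iribar L\'opez and S.~Molcho, \emph{Weight decomposition for toroidal abelian fibrations}, arXiv:2608.14337.

\bibitem[BB]{BB} P.~Belkale and P.~Brosnan, \emph{Periods and Igusa local zeta functions}, Int. Math. Res. Not. (2003).

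\bibitem[BBHJ]{BBHJ} A.~M. Botero, J.~I. Burgos Gil, D.~Holmes and R.~de Jong, \emph{Pure extension of the theta divisor over the moduli space of abelian varieties}, arXiv:2602.22162.

\bibitem[Bri]{Bri} M.~Brion, \emph{Piecewise polynomial functions, convex polytopes and enumerative geometry}, in Parameter spaces, Banach Center Publ. 36 (1996).

\bibitem[BKK]{BKK} J.~I. Burgos Gil, J.~Kramer and U.~K\"uhn, \emph{The singularities of the invariant metric on the Jacobi line bundle}, in Recent advances in Hodge theory, Cambridge Univ. Press, 2016.

\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge III}, Publ. Math. IH\'ES 44 (1974).

\bibitem[DM]{DM} C.~Deninger and J.~Murre, \emph{Motivic decomposition of abelian schemes and the Fourier transform}, J. Reine Angew. Math. 422 (1991).

\bibitem[FS]{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric varieties}, Topology 36 (1997).

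\bibitem[Hai]{Hain} R.~Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, in Handbook of moduli I, International Press, 2013.

\bibitem[HHS]{HHS} L.~Herr, D.~Holmes and P.~Spelier, \emph{Splitting and loop theorems in logarithmic Gromov--Witten theory}, arXiv:2608.24718.

\bibitem[HMPPS]{HMPPS} D.~Holmes, S.~Molcho, R.~Pandharipande, A.~Pixton and J.~Schmitt, \emph{Logarithmic double ramification cycles}, arXiv:2207.06778.

\bibitem[HSc]{HoSc} D.~Holmes and R.~Schwarz, \emph{Logarithmic intersections of double ramification cycles}, arXiv:2104.11450.

\bibitem[HSp]{HS} D.~Holmes and P.~Spelier, \emph{Logarithmic cohomological field theories}, arXiv:2308.01099.

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. 38 (1976).

\bibitem[KP]{KP} J.~L. Kass and N.~Pagani, \emph{The stability space of compactified universal Jacobians}, Trans. Amer. Math. Soc. 372 (2019).

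\bibitem[KZ]{KZ} M.~Kontsevich and D.~Zagier, \emph{Periods}, in Mathematics unlimited: 2001 and beyond, Springer, 2001.

\bibitem[Lan]{Lang} S.~Lang, \emph{Fundamentals of Diophantine geometry}, Springer, 1983.

\bibitem[Laz]{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mn\"e]{Mnev} N.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, in Lecture Notes in Math. 1346, Springer, 1988.

\bibitem[MR]{MR} S.~Molcho and D.~Ranganathan, \emph{A case study of intersections on blowups of the moduli of curves}, arXiv:2106.15194.

\bibitem[PRSS]{PRSS} R.~Pandharipande, D.~Ranganathan, J.~Schmitt and P.~Spelier, \emph{Logarithmic tautological rings of the moduli spaces of curves}, arXiv:2410.22546.

\bibitem[Pix]{Pix} A.~Pixton, \emph{DR cycle polynomiality and related results}, preprint, 2023.

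\bibitem[RU]{RU} D.~Ranganathan and A.~Urundolil Kumaran, \emph{Logarithmic Gromov--Witten theory and double ramification cycles}, arXiv:2212.11171.

\bibitem[Spe]{Spe} P.~Spelier, \emph{Polynomiality of the double ramification cycle}, arXiv:2401.17421.

\bibitem[VS]{VS} J.~Viu-Sos, \emph{A semi-canonical reduction for periods of Kontsevich--Zagier}, Int. J. Number Theory 17 (2021).

\end{thebibliography}
\end{document}
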